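\documentclass[12pt,a4paper]{article}
\usepackage[margin=60pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\overline{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\title{Selection of invariant distributions by recursive algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When a diffusion has several invariant distributions, the general theory of decreasing step algorithms only says that the limit points of the empirical measures are invariant. We identify these limit points for diffusions with polynomial coefficients, under a moment condition, and for all analytic diffusions on compact manifolds. No ellipticity, contraction, hyperbolicity or uniqueness is assumed. With steps of order $n^{-\theta}$, $\theta>1/5$, the Ninomiya--Victoir scheme can be coupled with the diffusion over the whole half line. It follows that the algorithm converges almost surely whenever the occupation measure of the diffusion does, and only to limits that the diffusion can reach from the same point. The probabilities of these limits become exact as the initial step tends to zero. The exponent $1/5$ is optimal.
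\end{abstract}

\section{Introduction}

In this paper, we determine which invariant distribution is computed by a recursive algorithm when there is more than one. Let $(X_t)_{t\geqslant0}$ be a Markov process and let $\X$ be a simulable approximation with steps $\gamma_n\to0$, such that $\Gamma_n=\gamma_1+\dots+\gamma_n\to+\infty$. The algorithm returns
\begin{equation}\label{eq:nu}
\nu_n^\gamma=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\,\delta_{\X_{\Gamma_{k-1}}}.
\end{equation}

This procedure was introduced for the Euler scheme by Lamberton and Pag\`es \cite{LP02,LP03}, after the constant step study of Talay \cite{Talay}. It was extended to L\'evy driven equations in \cite{Panloup}, and to general schemes for Feller processes by Pag\`es and Rey \cite{PR}. One attraction of these works is that they do not assume uniqueness: under a mean reverting condition, every limit point of $(\nu_n^\gamma)$ belongs to the set $\mathcal V$ of invariant distributions.

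For a degenerate diffusion, this conclusion leaves the main questions open. In a population model, $\mathcal V$ contains the extinct states, whether or not the species survive. For a differential equation, it contains a measure on each periodic orbit, stable or not. One would like to know whether $(\nu_n^\gamma)$ converges, whether its limit is one that the process itself produces, and with which probability each limit occurs. In dimension one, the behavior of the Euler scheme near a degenerate point was studied by Lemaire \cite{Lemaire}. We know of no general answer in higher dimension. The quantitative long time theory, see for instance \cite{PP23,ABK,CDO}, relies on ergodicity or on the decay of the derivatives of the semigroup. Asymptotic pseudotrajectories \cite{Benaim,BBC} compare the two dynamics on time windows of bounded length. They yield a comparison on the half line under contraction or hyperbolicity, or when the errors decay exponentially in time.

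We answer the three questions by showing that a suitable scheme follows one trajectory of the diffusion forever. We consider diffusions whose Lie brackets form a finitely generated module. This is a version of the UFG condition of Kusuoka and Stroock \cite{KS,Kus03}. It is not a nondegeneracy condition, and it always holds for polynomial coefficients. We use the scheme of Ninomiya and Victoir \cite{NV}, with steps $\gamma_{m+1},\gamma_{m+2},\dots$, where $\gamma_n=\gamma_1n^{-\theta}$ and $\theta>1/5$. Theorem \ref{th:main} provides, for every $\kappa<(5\theta-1)/2$, a number $c>0$ and a coupling such that
\[
\PP\big(\forall t\geqslant0,\ |\X_t-X_t|\leqslant C(m+t)^{-c}\big)\geqslant1-Cm^{-\kappa}.
\]
It also states that, for every $m$ and every starting point, each almost sure asymptotic property of the diffusion is an almost sure property of the scheme. Theorem \ref{th:sharp} shows that this fails for $\theta<1/5$. The threshold is the exponent at which second order schemes reach their best rate in the uniquely ergodic case \cite{PR23}.

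The main estimate bounds the Hellinger distance between the transitions of the scheme and of the diffusion, which may both be singular with respect to Lebesgue measure. On a finite horizon, total variation estimates are due to Bally and Talay \cite{BT} for the Euler scheme under H\"ormander's condition, and to Bally and Rey \cite{BR} for the Ninomiya--Victoir scheme under ellipticity. The closest work is that of Kusuoka \cite{Kus13}, who treats this scheme on a finite horizon under the UFG condition with bounded coefficients. We borrow from these papers the step by step replacement and the integration by parts, and from \cite{KS,Kus03} the use of a Malliavin matrix indexed by brackets. The gain from the Hellinger distance is that the errors of successive time blocks add in squares, as in Kakutani's theorem \cite{Kakutani}. Adding total variation errors would only give $\theta>1/3$. For the geometry of UFG diffusions, we refer to \cite{CCDO}.

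In a first step, we give an abstract coupling criterion for Markov processes. In a second step, we verify it for degenerate diffusions, prove that the exponent is optimal, and discuss examples and approximate computation of the flows. The critical case $\theta=1/5$ is left open.

\section{Selection of invariant distributions - A general approach}

\subsection{Presentation of the abstract framework}

\subsubsection{Notations}
Let $(E,\mathrm{dist})$ be a locally compact separable metric space. We write $\|\mu\|$ for the total mass of $|\mu|$. The Hellinger distance between finite positive measures is given by
\[
\Hel^2(\mu,\mu')=\int\big(\sqrt{d\mu}-\sqrt{d\mu'}\big)^2 .
\]
It is a metric, $\Hel^2(\mu,\mu')\leqslant\|\mu-\mu'\|$, and $\sup_B|\mu(B)-\mu'(B)|\leqslant\Hel(\mu,\mu')$ for probability measures. A quantity is $O(\gamma^\infty)$ if it is $O(\gamma^q)$ for every $q$ as $\gamma\to0$. The constants $C,c>0$ may change from line to line.

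\subsubsection{Random measures and asymptotic events}
Let $X$ be a Markov process on $E$ with c\`adl\`ag paths and Borel semigroup $(P_t)$, for instance a Feller process. Given Markov kernels $(Q_\gamma)_{\gamma>0}$, let $(\X_{\Gamma_n})$ be the chain with successive transitions $Q_{\gamma_1},Q_{\gamma_2},\dots$. We set $\X_t=\X_{\Gamma_n}$ on $[\Gamma_n,\Gamma_{n+1})$, and denote by $\overline P_{s,t}$ its transition between two grid times. The occupation measure of a path $\omega$ is
\[
\mu_t(\omega)=\frac1t\int_0^t\delta_{\omega(s)}\,ds,
\]
so that $\nu_n^\gamma=\mu_{\Gamma_n}(\X)$.

Two paths are \emph{asymptotic} if $\mathrm{dist}(\omega(t+a),\omega'(t+a'))\to0$ as $t\to+\infty$, for some $a,a'\geqslant0$. An \emph{asymptotic event} is a Borel set of c\`adl\`ag paths which is a union of classes of this equivalence relation. These events form a $\sigma$-field $\mathcal T$. Testing against bounded Lipschitz functions shows that the weak convergence of $\mu_t$, its limit and its set of limit points depend only on the class of the path.

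\subsubsection{Assumptions on the scheme}
Let $0=t_0<t_1<\dots$ be grid times, and let $(K_j)_{j\geqslant0}$ be Borel subsets of $E$.

\paragraph{Hellinger control.}
\[
\mathcal H(K,h)\quad\equiv\qquad\forall j\geqslant0,\ \forall x\in K_j,\qquad\Hel\big(\overline P_{t_j,t_{j+1}}(x,\cdot),P_{t_{j+1}-t_j}(x,\cdot)\big)\leqslant h_j .
\]

\paragraph{Oscillation control.} For both $Z=X$ and $Z=\X$,
\[
\mathcal O(K,r,o)\quad\equiv\qquad\forall j\geqslant0,\ \forall x\in K_j,\qquad\PP\Big(\sup_{t\in[t_j,t_{j+1}]}\mathrm{dist}(Z_t,x)>r_j\,\Big|\,Z_{t_j}=x\Big)\leqslant o_j .
\]

\subsection{Coupling over an infinite horizon}

\begin{theorem}\label{th:abstract}
Assume $\mathcal H(K,h)$ and $\mathcal O(K,r,o)$. Set
\[
e=\PP(\exists j,\ \X_{t_j}\notin K_j),\qquad\epsilon=2e+\Big(\sum_jh_j^2\Big)^{1/2}+2\sum_jo_j .
\]
Let $X$ have the same initial law as $\X$. There is a coupling under which, with probability at least $1-\epsilon$,
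\[
\forall j\geqslant0,\qquad X_{t_j}=\X_{t_j}\quad\text{and}\quad\sup_{t\in[t_j,t_{j+1}]}\mathrm{dist}(X_t,\X_t)\leqslant2r_j .
\]
In particular, if $r_j\to0$, then $|\PP(\X\in B)-\PP(X\in B)|\leqslant\epsilon$ for every $B\in\mathcal T$.
\end{theorem}

\begin{proof}
Let $(Y_j)$ be the chain with the same initial law which moves by $\overline P_{t_j,t_{j+1}}$ when $Y_j\in K_j$, and by $P_{t_{j+1}-t_j}$ otherwise. It can be made equal to $(\X_{t_j})$ with probability at least $1-e$.

From every point, the $j$-th transitions of $(Y_j)$ and of $(X_{t_j})$ have affinity $\int\sqrt{d\mu\,d\mu'}$ at least $1-h_j^2/2$. Integrating the coordinates one at a time, starting from the last, we see that the laws of any initial segments of these chains have affinity at least $\prod_j(1-h_j^2/2)_+\geqslant1-\sum_jh_j^2/2$. So their probabilities differ by at most $(\sum_jh_j^2)^{1/2}$ on cylinder sets, hence on all measurable sets.

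Take a maximal coupling of $(\X_{t_j})$ and $(X_{t_j})$, and complete each sequence into a path according to its conditional law. Outside an event of probability $2e+(\sum_jh_j^2)^{1/2}$, the sequences agree and stay in the sets $K_j$. By $\mathcal O(K,r,o)$, the probability that one of the two paths starts some block $j$ in $K_j$ and moves by more than $r_j$ in it is at most $2\sum_jo_j$.
\end{proof}

\section{Applications}

\subsection{The Ninomiya--Victoir scheme for a degenerate diffusion}

Let $\sigma_0,\dots,\sigma_N$ be smooth vector fields on $\R^d$, with flows $e^{t\sigma_i}$, and let $W$ be an $N$-dimensional Brownian motion. We consider
\begin{equation}\label{eq:sde}
dX_t=\sigma_0(X_t)\,dt+\sum_{i=1}^N\sigma_i(X_t)\circ dW^i_t,\qquad X_0=x\in E,
\end{equation}
with generator $A=\sigma_0+\frac12\sum_{i\geqslant1}\sigma_i^2$. Here $E\subset\R^d$ is closed and is preserved by the local flows of all the $\sigma_i$, in both directions of time. It is then preserved by $X$. We assume throughout that, on $E$, the solution does not explode, $e^{t\sigma_0}$ is defined for $t\geqslant0$, and $e^{t\sigma_i}$ is defined for $t\in\R$ when $i\geqslant1$.

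A step of the scheme, with size $\gamma$ and Brownian increment $w$, applies one of the maps
\begin{equation}\label{eq:nv}
e^{\frac\gamma2\sigma_0}\circ e^{w^1\sigma_1}\circ\dots\circ e^{w^N\sigma_N}\circ e^{\frac\gamma2\sigma_0},\qquad e^{\frac\gamma2\sigma_0}\circ e^{w^N\sigma_N}\circ\dots\circ e^{w^1\sigma_1}\circ e^{\frac\gamma2\sigma_0},
\end{equation}
chosen by an independent fair coin. Its kernel is $Q_\gamma$. We fix $\gamma_n=\gamma_1n^{-\theta}$ with $\gamma_1>0$. For $m\geqslant0$, we denote by $\X^m$ the scheme started at $x$ with steps $\gamma_{m+1},\gamma_{m+2},\dots$.

\paragraph{Finite generation.} A word is a finite sequence $\alpha=i_1\cdots i_k$ in $\{0,\dots,N\}$ with $i_k\neq0$. Its weight $|\alpha|$ counts $2$ for the letter $0$ and $1$ for each other letter. Set $\sigma_{[i]}=\sigma_i$ and $\sigma_{[i\alpha]}=[\sigma_i,\sigma_{[\alpha]}]$. We call a function \emph{tempered} if it is smooth and if it and each of its derivatives have polynomial growth.
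\[
\mathcal{FG}\quad\equiv\quad\left\{\begin{array}{l}
\text{The }\sigma_i\text{ are tempered, and there are }\ell\geqslant3\text{ and tempered }c_\alpha^\beta\text{ such that}\\[3pt]
\sigma_{[\alpha]}=\sum_{|\beta|\leqslant\ell}c_\alpha^\beta\,\sigma_{[\beta]}\text{ on }E\text{ whenever }\ell<|\alpha|\leqslant\ell+2 .
\end{array}\right.
\]
The brackets need not span $\R^d$, and their rank may vary.

\paragraph{Moment control.} For some Borel $V:E\to[1,+\infty)$ with $V(x)\geqslant c|x|^a$, $a>0$,
\[
\mathcal{MC}_V\quad\equiv\qquad\forall p\geqslant1,\ \exists\, C_p,n_p,\ \forall n\geqslant n_p,\qquad Q_{\gamma_n}V^p\leqslant V^p+C_p\gamma_n .
\]
This is automatic when $E$ is compact. It also follows from the weakly mean reverting recursive control of \cite{PR} for the powers of $V$. Lemma \ref{lem:check} gives simple criteria for both assumptions.

\begin{theorem}\label{th:main}
Assume $\mathcal{FG}$ and $\mathcal{MC}_V$. Let $\theta\in(1/5,1]$ and $x\in E$.
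\begin{enumerate}[label=\textbf{\Alph*.}]
\item Let $0<\kappa<(5\theta-1)/2$. There are $C,c>0$ such that, for every $m\geqslant1$, $\X^m$ and $X$ can be coupled with
\[
\PP\big(\forall t\geqslant0,\ |\X^m_t-X_t|\leqslant C(m+t)^{-c}\big)\geqslant1-Cm^{-\kappa}.
\]
In particular, $\sup_{B\in\mathcal T}|\PP(\X^m\in B)-\PP_x(X\in B)|\leqslant Cm^{-\kappa}$.
\item For every $m\geqslant0$ and every $B\in\mathcal T$,
\[
\PP_x(X\in B)=1\quad\Longrightarrow\quad\PP(\X^m\in B)=1 .
\]
\end{enumerate}
\end{theorem}

The coupling does not drive the two processes by the same Brownian motion. Applying the theorem to events defined by the occupation measure gives the following.

\begin{corollary}\label{cor:main}
Under the same assumptions, let $\nu_n^\gamma$ be the measures \eqref{eq:nu} built from $\X^m$ and its steps. Suppose that $\mu_t(X)$ converges weakly, $\PP_x$-a.s., to a possibly random measure $\nu_\infty$. Then $\nu_n^\gamma$ converges weakly a.s. The law of its limit is absolutely continuous with respect to that of $\nu_\infty$. For $m\geqslant1$, the two laws are within $Cm^{-\kappa}$ in total variation.
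\end{corollary}

The same holds for convergence in any $\mathrm L^p$-Wasserstein distance, which is also an asymptotic event. When $\mu_t(X)$ does not converge, the two statements on laws hold for the sets of limit points.

\begin{theorem}\label{th:sharp}
Let $\theta\in(0,1/5)$ and $m=0$. On $E=\R\times[-1,1]$, consider
\[
\sigma_1=\partial_y,\qquad\sigma_0=-y\,\partial_y+(1-z^2)\big(y^4-\tfrac34-(1-z)\big)\partial_z,\qquad\nu_\pm=\mathcal N(0,\tfrac12)\otimes\delta_{\pm1}.
\]
Then $\mathcal{FG}$ and $\mathcal{MC}_V$ hold. From every point $(0,z)$ with $|z|<1$, we have $\mu_t(X)\to\nu_-$ a.s., whereas $\PP(\nu_n^\gamma\to\nu_+)$ tends to $1$ as $z\uparrow1$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} is false for the Euler scheme, whatever $\theta$. Take the planar equation $\dot x=x^\perp+f(x)x$, with $f(x)=(|x|^2-1)(4-|x|^2)$, started on the invariant unit circle. An Euler step multiplies $|x|^2$ by $(1+\gamma f(x))^2+\gamma^2$. For small steps, the scheme therefore leaves this circle and approaches the circle of radius $2$.
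\end{remark}

\subsubsection{Proof of the Hellinger and oscillation controls}

\begin{proposition}\label{prop:local}
Assume $\mathcal{FG}$ and let $\varepsilon\in(0,1)$. There are $\eta\in(0,\varepsilon)$ and $\rho>0$ such that the following holds for small $\gamma$. Let $x\in E$ with $|x|\leqslant\gamma^{-\rho}$, and take steps in $[\gamma/2,\gamma]$ whose sum $T$ belongs to $[\gamma^{2\eta},2\gamma^{2\eta}]$. Then
\[
\Hel\big(\overline P_{0,T}(x,\cdot),P_T(x,\cdot)\big)\leqslant C\gamma^{2-\varepsilon},
\]
and each of the two processes leaves the ball $B(x,\gamma^{\eta/4})$ during $[0,T]$ with probability $O(\gamma^\infty)$. The bounds are uniform in $x$ and in the steps.
\end{proposition}

\begin{proof}
The number $\eta\leqslant1/8$ is chosen in Step 7. We use the standard estimates on stochastic flows and their Malliavin derivatives \cite{Kunita,Nualart}.

\paragraph{Step 1. Normalization.}
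Let $\lambda=\gamma^\eta$. Replace $\sigma_0$ by $\lambda\sigma_0$, the other $\sigma_i$ by $\sqrt\lambda\,\sigma_i$, and divide time by $\lambda$. This changes neither of the two laws to be compared. It multiplies $c_\alpha^\beta$ by $\lambda^{(|\alpha|-|\beta|)/2}\leqslant\sqrt\lambda$. The steps $h_1,\dots,h_n$ and the horizon $\delta$ now satisfy
\[
h/2\leqslant h_l\leqslant h:=\gamma^{1-\eta},\qquad\gamma^\eta\leqslant\delta\leqslant2\gamma^\eta .
\]
Multiply the $\sigma_i$ and the $c_\alpha^\beta$ by a fixed smooth cutoff centered at $x$, equal to $1$ on $B(x,3)$ and to $0$ outside $B(x,4)$. If $\rho$ is small in terms of $\eta$, these functions and their derivatives up to order $20$ are bounded uniformly in $\gamma$ and $x$. We work with these coefficients. Estimate \eqref{eq:stay} below shows that the cutoff changes the laws by $O(\gamma^\infty)$ in total variation.

\paragraph{Step 2. Transport of the brackets.}
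Let $\mathcal A$ be the set of words of weight at most $\ell$, let $(e_\alpha)$ be the basis of $\R^{\mathcal A}$, and let $U(y)$ be the matrix with columns $\sigma_{[\alpha]}(y)$, $\alpha\in\mathcal A$. Define square matrices $C_0,\dots,C_N$ by
\[
C_i(y)e_\alpha=e_{i\alpha}\ \text{ if }|i\alpha|\leqslant\ell,\qquad C_i(y)e_\alpha=\sum_\beta c_{i\alpha}^\beta(y)e_\beta\ \text{ otherwise.}
\]
Thus $[\sigma_i,Ue_\alpha]=UC_ie_\alpha$ on $E\cap B(x,3)$.

A step of the scheme, like a step of the diffusion, is the solution at time $1$ of the first equation of
\begin{equation}\label{eq:ext}
dZ=\sum_{i=0}^N\sigma_i(Z)\circ d\omega^i,\qquad d\Lambda=\Lambda\sum_{i=0}^NC_i(Z)\circ d\omega^i,\qquad(Z_0,\Lambda_0)=(y,I).
\end{equation}
For the scheme, the driver $\omega$ is piecewise linear and moves along one axis at a time. For the diffusion, it consists of time and of the Brownian motion, parametrized by $[0,1]$. Let $J=\partial Z/\partial y$. For any vector field $v$, we have $d(J^{-1}v(Z))=\sum_iJ^{-1}[\sigma_i,v](Z)\circ d\omega^i$. Hence, for $y\in E$ and as long as $Z$ stays in $B(x,3)$,
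\begin{equation}\label{eq:transport}
J_t^{-1}U(Z_t)=U(y)\Lambda_t,\qquad J_t^{-1}\sigma_0(Z_t)=\sigma_0(y)+U(y)\beta_t,
\end{equation}
where $\beta_t=-\sum_{i\geqslant1}\int_0^t\Lambda e_{0i}\circ d\omega^i$. The first identity holds because both sides solve the same linear equation. The second follows from it and from $[\sigma_i,\sigma_0]=-\sigma_{[0i]}$. When steps are composed, their matrices $\Lambda$ multiply and these identities persist.

\paragraph{Step 3. Hybrid chains.}
Let $\pi_k$ be the law of the point obtained from $x$ by $k$ steps of the scheme followed by $n-k$ steps of the diffusion. We fix $k$ and compare $\pi_k$ with $\pi_{k-1}$.

For $s\in[0,\sqrt{h_k}]$, replace step $k$ by the following \emph{probe}: one step of size $s^2$, followed by the flow of $\sigma_0$ during the time $h_k-s^2$. The probe has two versions. In the first one, the step is a step of the scheme with increment $sB_1$. In the second one, it is a step of the diffusion with driver $(s^2t,sB_t)$. Here $B$ is a Brownian motion independent of the Brownian motion $W$ which drives all the other steps.

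Let $X_{(l)}$ and $\Lambda_{(l)}$ be the position and the cumulated matrix after $l$ steps, and put $F_s=X_{(n)}$. At $s=\sqrt{h_k}$, the two versions of $F_s$ have laws $\pi_k$ and $\pi_{k-1}$. At $s=0$, they coincide. Until Step 6, everything applies to both versions, uniformly in $k$ and $s$.

The probe is driven by a path $\omega_s$, and the total increment $h_k$ of $\omega_s^0$ does not depend on $s$. By variation of constants, the derivative in $s$ of its endpoint, multiplied by the inverse of its Jacobian, equals $\sum_i\int J_t^{-1}\sigma_i(Z_t)\circ d(\partial_s\omega_s^i)$. When we insert \eqref{eq:transport}, the term $\sigma_0(y)$ disappears. What remains is $U(y)b_s(y)$, where
\[
b_s(y)=\int\beta_t\,d(\partial_s\omega_s^0)+\sum_{i\geqslant1}\int\Lambda_te_i\circ d(\partial_s\omega_s^i).
\]

Let $D$ be the Malliavin derivative with respect to $W$, the coins and $B$ being frozen. For a time $t$ outside step $k$ and for $i\geqslant1$, put $a_t^i=\Lambda e_i$. Here $\Lambda$ is the cumulated matrix at time $t$ in a step of the diffusion, and at the beginning of the flow of $\sigma_i$ in a step of the scheme. Put $a_t^i=0$ in step $k$, and $b=\Lambda_{(k-1)}b_s(X_{(k-1)})$. Let $\mathcal J$ be the Jacobian of the whole chain. On the event that the whole path stays in $B(x,3)$, we obtain
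\begin{equation}\label{eq:tangent}
D_t^iF_s=\mathcal JU(x)a_t^i,\qquad\partial_sF_s=\mathcal JU(x)b .
\end{equation}

We now record the bounds on these objects. For a random variable $G$ depending on $s$, let $\tn G_p$ be the supremum in $s$ of $\sum_{i+j\leqslant12}\|D^i\partial_s^jG\|_p$, with Hilbert--Schmidt norms on the Malliavin derivatives. For every $p$,
\begin{equation}\label{eq:sobolev}
\tn{X_{(l)}-x}_p+\tn{\Lambda_{(l)}}_p+\tn{a_t^i}_p+\tn b_p\leqslant C_p .
\end{equation}
Indeed, for a single step, $R(y)=(Z_1-y,\Lambda_1-I)$ satisfies, uniformly in $y$,
\[
|\E\,\partial_y^jR|\leqslant Ch_l,\qquad\|\partial_y^jR\|_p\leqslant C_p\sqrt{h_l},\qquad\|D_{t_1}\cdots D_{t_i}\partial_y^jR\|_p\leqslant C_p .
\]
For the probe, the derivatives in $(s,y)$ of $R$ and $b_s$ are bounded in $\mathrm L^p$. Along consecutive steps, a spatial derivative of given order obeys a linear recursion, whose source involves lower order derivatives. Split each increment into its conditional mean and a martingale increment. Burkholder's inequality, Gronwall's lemma and induction on the order then bound the spatial derivatives of any composition in $\mathrm L^p$, uniformly in its starting point. Finally, $D_{t_1}\cdots D_{t_i}\partial_s^j$ acts directly on at most $i+1$ steps. The chain rule and the independence of the steps bound it uniformly in $t_1,\dots,t_i$. This proves \eqref{eq:sobolev}.

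Let $(Z^l_t)_{t\in[0,1]}$ be the path followed during step $l$. For the probe, we omit the final flow of $\sigma_0$. From \eqref{eq:ext} and the preceding bounds,
\begin{equation}\label{eq:incr}
\tn{Z_t^l-Z_r^l}_p\leqslant C_p|t-r|^{1/2},\qquad\|Z_t^l-Z_r^l\|_p\leqslant C_p(h|t-r|)^{1/2},
\end{equation}
and $h$ may be replaced by $s^2$ when $l=k$. Burkholder's inequality also gives $\|X_{(l)}-x\|_p+\|\Lambda_{(l)}-I\|_p\leqslant C_p\sqrt\delta$. Since $p$ is arbitrary and $n\leqslant C/\gamma$,
\begin{equation}\label{eq:stay}
\PP\Big(\sup_{l,t}|Z_t^l-x|\geqslant\gamma^{\eta/4}\ \text{ or }\ \max_l|\Lambda_{(l)}-I|\geqslant\tfrac12\Big)=O(\gamma^\infty).
\end{equation}
This contains the last assertion of the proposition.

\paragraph{Step 4. Nondegeneracy.}
Let $\M=\sum_{i\geqslant1}\int_0^\delta a_t^i(a_t^i)^*dt$ and $\zeta=\delta^{2\ell|\mathcal A|+1}$. We claim that
\begin{equation}\label{eq:nondeg}
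\PP(\det\M\leqslant\zeta)=O(\gamma^\infty).
\end{equation}
One of the two time intervals on either side of step $k$ has length at least $\delta/3$. As $h=o(\delta^2)$, it contains at least $c/\delta$ disjoint groups of consecutive steps, each of some length $\tau\in[\delta^2,2\delta^2]$. A group which begins after step $l$ contributes $\Lambda_{(l)}\M'\Lambda_{(l)}^*$ to $\M$, where $\M'$ is the same integral over the group, with $\Lambda$ restarted from $I$.

Let $\Delta=\mathrm{diag}(\tau^{|\alpha|/2})$ and $\widetilde\Lambda=\Delta^{-1}\Lambda\Delta$, and rescale the time of the group to $[0,1]$. In the equation of $\widetilde\Lambda$, the entry $(\beta,\alpha)$ of $C_i$ is multiplied by $\tau^{(|i\alpha|-|\beta|)/2}$. So $C_i$ becomes $S_i+O(\sqrt\tau)$, with derivatives $O(\sqrt\tau)$, where $S_ie_\alpha=e_{i\alpha}$ if $|i\alpha|\leqslant\ell$ and $S_ie_\alpha=0$ otherwise. A step of either kind, with rescaled size $h'=o(1)$ and increment $w$, multiplies $\widetilde\Lambda$ on the right by
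\[
I+\sum_{i\geqslant1}S_iw^i+\Big(S_0+\frac12\sum_{i\geqslant1}S_i^2\Big)h'+R',\qquad|\E R'|=o(h'),\quad\|R'\|_2=o(\sqrt{h'}),
\]
conditionally on the past and uniformly in the position. By Gronwall's lemma, $\widetilde\Lambda$ is within $o(1)$ in $\mathrm L^2$ of the solution of
\[
d\Lambda^\infty=\Lambda^\infty\Big(S_0\,dt+\sum_{i\geqslant1}S_i\circ dW^i\Big),\qquad\Lambda_0^\infty=I,
\]
driven by the rescaled Brownian motion. Hence $\Delta^{-1}\M'\Delta^{-1}$ is within $o(1)$, in probability, of
\[
\M^\infty=\sum_{i\geqslant1}\int_0^1\Lambda_t^\infty e_i(\Lambda_t^\infty e_i)^*dt .
\]

The matrix $\M^\infty$ is a.s. invertible, by the following classical argument. By Blumenthal's law, the space $\bigcap_{t>0}\mathrm{span}\{\Lambda_r^\infty e_i:r\leqslant t,\ i\geqslant1\}$ is deterministic. Let $v$ be orthogonal to it. Consider the vectors $e$ such that $v^*\Lambda^\infty e$ vanishes up to a positive stopping time. They include $e_1,\dots,e_N$. The vanishing of the martingale part shows that they are stable under $S_i$, $i\geqslant1$. The vanishing of the drift then shows that they are stable under $S_0$. They thus include every $e_\alpha$, and evaluation at time $0$ gives $v=0$.

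Consequently, for some $c>0$ and small $\gamma$, each group satisfies $\M'\geqslant c\delta^{2\ell}I$ with conditional probability at least $1/2$. At least one group does so, except with probability $2^{-c/\delta}$. Together with \eqref{eq:stay}, this proves \eqref{eq:nondeg}.

\paragraph{Step 5. Localization and integration by parts.}
Let $\varphi\geqslant0$ be smooth, equal to $0$ on $B(0,1/2)$ and to $3$ outside $B(0,1)$. Put
\[
Y=\sum_{l=1}^n\Big(\varphi(X_{(l-1)}-x)+C_*\int_0^1\!\!\int_0^1\frac{|Z_t^l-Z_r^l|^8}{|t-r|^3}\,dr\,dt\Big).
\]
Since $W^{1/4,8}([0,1])$ embeds in the continuous functions, we can fix $C_*$ so that the whole path stays in $B(x,3)$ when $Y\leqslant2$. By \eqref{eq:sobolev}--\eqref{eq:stay}, $\tn Y_p\leqslant C_p/\gamma$ and $\PP(Y\geqslant1)=O(\gamma^\infty)$.

Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. Set
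\[
G=\chi(Y)\big(1-\chi(2\det\M/\zeta)\big).
\]
The variable $1-G$ and its derivatives vanish on $\{Y<1,\ \det\M>\zeta\}$, and all their $\mathrm L^p$ norms are bounded by a fixed power of $1/\gamma$. By H\"older's inequality, $\tn{1-G}_p=O(\gamma^\infty)$.

Define $u_t^i=(a_t^i)^*\M^{-1}b$ on $\{\det\M\geqslant\zeta/2\}$, and extend it by a smooth truncation of $1/\det\M$ in Cramer's formula. By \eqref{eq:tangent},
\[
\partial_sF_s=\langle DF_s,u\rangle\qquad\text{on }\mathcal G=\{Y\leqslant2,\ \det\M\geqslant\zeta/2\}.
\]
Let $D^*$ be the divergence operator, and define
\[
H_0=G,\qquad H_{j+1}=\partial_sH_j+D^*(H_ju).
\]
Each term of $H_j$ contains the two factors of $G$, possibly with $\chi$ differentiated. So $H_j=0$ outside $\mathcal G$. For $f\in\mathcal C_b^\infty(\R^d)$, duality therefore gives
\begin{equation}\label{eq:ibp}
\partial_s^j\,\E[Gf(F_s)]=\E[H_jf(F_s)],\qquad\|H_j\|_p\leqslant C_p\delta^{-K},\qquad j\leqslant12 .
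\end{equation}
The bound follows from \eqref{eq:sobolev} and from the continuity of $D^*$ on the Malliavin--Sobolev spaces. The only large factors are powers of $1/\zeta$, so $K$ depends only on $\ell$ and $N$.

\paragraph{Step 6. Cancellation up to order five.}
In this step only, the constants may depend on $f$ and $\gamma$. We show that the two versions of $\E[Gf(F_s)]$ differ by $O(s^6)$ as $s\to0$.

By \eqref{eq:incr}, removing from $Y$ the double integral of index $k$ changes this expectation by $O(s^8)$. After this removal, $Gf(F_s)$ depends on the probe only through $(X_{(k)},\Lambda_{(k)})$. The dependence is through a smooth random function which is independent of the noise of the probe and is the same in both versions. Its derivatives have polynomial growth in every $\mathrm L^p$.

Now \eqref{eq:ext} is the equation associated with the fields $\widehat\sigma_i(y,\Lambda)=(\sigma_i(y),\Lambda C_i(y))$. Put $A_0=\widehat\sigma_0$, $A_i=\widehat\sigma_i^2/2$ for $i\geqslant1$, and $\widehat A=\sum_iA_i$. A step of the scheme of size $t$ acts on functions as the average of
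\[
e^{tA_0/2}e^{tA_1}\cdots e^{tA_N}e^{tA_0/2}
\]
and of the reversed product. Its Taylor expansion is $I+t\widehat A+t^2\widehat A^2/2+O(t^3)$, as for the diffusion. The final flow of the probe is the same in both versions and is smooth uniformly in $s$. Taking $t=s^2$ proves the claim.

By \eqref{eq:ibp}, it follows that $\E[H_j|_{s=0}\,|\,F_0]$ is the same in both versions for $j\leqslant5$.

\paragraph{Step 7. Conclusion.}
Choose $\eta=\varepsilon/(4K+8)$. Let $\pi_*$ be the law of $F_0$, and let $q,q'$ be the two versions of the function
\[
y\mapsto\sum_{j=0}^{11}\frac{h_k^{j/2}}{j!}\,\E\big[H_j|_{s=0}\,\big|\,F_0=y\big].
\]
Taylor's formula, \eqref{eq:ibp} and the estimate on $1-G$ give
\[
\|\pi_k-q\pi_*\|+\|\pi_{k-1}-q'\pi_*\|\leqslant Ch^6\delta^{-K}.
\]
This remains true with the positive parts $q_+,q'_+$, because $\pi_k$ and $\pi_{k-1}$ are positive. By Step 6,
\[
\|q-q'\|_{\mathrm L^2(\pi_*)}\leqslant Ch^3\delta^{-K}.
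\]
Moreover $\|q-1\|_{\mathrm L^p(\pi_*)}\leqslant C_p\sqrt h\,\delta^{-K}\leqslant C_p\gamma^{1/4}$ for every $p$, so $\pi_*(q<1/2)=O(\gamma^\infty)$. Since
\[
\big(\sqrt{q_+}-\sqrt{q'_+}\big)^2\leqslant2(q-q')^2+|q-q'|\mathbf 1_{q<1/2},
\]
the triangle inequality yields $\Hel(\pi_k,\pi_{k-1})\leqslant Ch^3\delta^{-K}$. There are at most $2/h$ steps, so
\[
\Hel(\pi_n,\pi_0)\leqslant Ch^2\delta^{-K}\leqslant C\gamma^{2-(K+2)\eta}\leqslant C\gamma^{2-\varepsilon}.\qedhere
\]
\end{proof}

\subsubsection{Propagation of null events}

The first steps of the algorithm may be large. The next lemma shows that they cannot create a new asymptotic behavior. It is a strong maximum principle along the orbits of the vector fields.

\begin{lemma}\label{lem:zero}
Assume $\mathcal{FG}$. Let $B\in\mathcal T$ and $u(y)=\PP_y(X\in B)$. The set $\{u=0\}$ is preserved by $e^{t\sigma_0}$ for $t\geqslant0$, and by $e^{t\sigma_i}$ for $t\in\R$ and $i\geqslant1$.
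\end{lemma}

\begin{proof}
Let $O\subset E$ be an orbit of the local flows of $\sigma_0,\dots,\sigma_N$. By Sussmann's theorem \cite{Sussmann}, $O$ is an immersed submanifold. Its tangent space at $y$ is spanned by the vectors $(\nabla\Phi(y))^{-1}\sigma_i(\Phi(y))$, where $\Phi$ ranges over the finite compositions of flows. Without cutoff, \eqref{eq:transport} holds on all of $E$. So these vectors lie in the span of $\sigma_0(y)$ and of the $\sigma_{[\alpha]}(y)$. Thus the Lie algebra generated by $\sigma_0,\dots,\sigma_N$ has full rank on $O$.

We show that $u$ is continuous on $O$, for its manifold topology. Fix $y\in O$ and cut off the fields in a chart around $y$. This gives a diffusion with smooth compactly supported coefficients, which agrees with $X$ until the exit time $\tau$ from a neighborhood $O'$ of $y$. Let $R_\lambda$ be its resolvent. For bounded continuous $f$, the function $v=R_\lambda f$ is continuous and solves $(\lambda-A)v=f$ on $O'$ in the sense of distributions.

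Under the full rank condition, local boundedness of $Av$ implies local H\"older continuity of $v$ \cite[Theorem 18]{RS}. By the closed graph theorem, the H\"older norm of $R_\lambda f$ near $y$ is at most $C_\lambda\|f\|_\infty$. So $z\mapsto R_\lambda(z,\cdot)$ is continuous in total variation near $y$, and $R_\lambda(u\mathbf 1_{O'})$ is continuous there. As $B$ is invariant under time shifts, $u(z)=\E_zu(X_{t\wedge\tau})$. Hence
\[
|u(z)-\lambda R_\lambda(u\mathbf 1_{O'})(z)|\leqslant\E_ze^{-\lambda\tau},
\]
which tends to $0$ uniformly near $y$ as $\lambda\to+\infty$. This proves continuity.

Suppose now that $u(y)=0$. Then $u(X_{t\wedge\tau})=0$ a.s. By the support theorem \cite{SV} in the chart, $u$ vanishes along every solution of $\dot z=\sigma_0(z)+\sum_ik_i\sigma_i(z)$ from $y$, with $k\in\R^N$, while it stays in $O'$. Taking $k=0$, or letting one $k_i$ tend to $\pm\infty$, gives the claim for small $t$. Since $\{u=0\}\cap O$ is closed in $O$, the claim follows for all $t$.
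\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}

We check the assumptions of Theorem \ref{th:abstract}. Fix $\kappa\in(0,(5\theta-1)/2)$ and choose $\varepsilon\in(0,1/4)$ with $\theta(5-4\varepsilon)-1>2\kappa$. Let $\eta,\rho$ be given by Proposition \ref{prop:local}. Write $\xi_n$ for the position of $\X^m$ after the step of size $\gamma_n$, with $\xi_m=x$.

\paragraph{Step 1. Hellinger and oscillation controls.}
Let $m$ be large. Put $n_0=m$ and $g_j=\gamma_{n_j+1}$, and let $n_{j+1}$ be the first $n$ such that $\Gamma_n-\Gamma_{n_j}\geqslant g_j^{2\eta}$. Block $j$ has $o(n_j)$ steps, so they all lie in $[g_j/2,g_j]$. Their sum lies in $[g_j^{2\eta},2g_j^{2\eta}]$. With $t_j=\Gamma_{n_j}-\Gamma_m$, Proposition \ref{prop:local} gives $\mathcal H(K,h)$ and $\mathcal O(K,r,o)$ for
\[
K_j=\{y\in E:|y|\leqslant g_j^{-\rho}\},\qquad h_j=Cg_j^{2-\varepsilon},\qquad r_j=g_j^{\eta/4},\qquad o_j=O(g_j^\infty).
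\]
Thus $\sum_jo_j\leqslant Cm^{-\kappa}$ and
\[
\sum_jh_j^2\leqslant C\sum_jg_j^{4-2\varepsilon-2\eta}(t_{j+1}-t_j)\leqslant C\sum_{n>m}\gamma_n^{5-4\varepsilon}\leqslant Cm^{-2\kappa}.
\]

\paragraph{Step 2. Confinement.}
For $n\geqslant n'\geqslant\max(m,n_p)$, assumption $\mathcal{MC}_V$ gives $\E[V^p(\xi_n)\,|\,\xi_{n'}]\leqslant V^p(\xi_{n'})+C_pn$. Therefore
\begin{equation}\label{eq:confine}
\PP\big(|\xi_n|>\gamma_{n+1}^{-\rho}\,\big|\,\xi_{n'}\big)\leqslant C_p\big(V^p(\xi_{n'})+n\big)\,n^{-a\theta\rho p}.
\end{equation}
Fix $p$ such that $a\theta\rho p>2+\kappa$. For large $m$, we take $n'=m$ and sum over $n\geqslant m$ to get $e\leqslant Cm^{-\kappa}$.

\paragraph{Step 3. Conclusion.}
For $t\in[t_j,t_{j+1}]$, we have $n_j\geqslant c(m+t)$, so $r_j\leqslant C(m+t)^{-\theta\eta/4}$. Theorem \ref{th:abstract} gives point \textbf{A} for large $m$, and then for every $m\geqslant1$ after increasing $C$.

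For point \textbf{B}, fix $m\geqslant0$ and pass to complements. Let $B\in\mathcal T$ and $u(y)=\PP_y(X\in B)$, with $u(x)=0$. By Lemma \ref{lem:zero} and \eqref{eq:nv}, $u(\xi_M)=0$ for every $M\geqslant m$. Apply Theorem \ref{th:abstract} to the scheme restarted from $\xi_M$, with the blocks of Step 1 built from $n_0=M$. This restarted path belongs to $B$ if and only if $\X^m$ does. Hence
\[
\PP(\X^m\in B)\leqslant\E u(\xi_M)+CM^{-\kappa}+2\,\PP\big(\exists n\geqslant M,\ |\xi_n|>\gamma_{n+1}^{-\rho}\big).
\]
The first term is zero. The last one tends to $0$ as $M\to+\infty$, by \eqref{eq:confine} and the Borel--Cantelli lemma. So $\PP(\X^m\in B)=0$.\qed

\subsubsection{Proof of Theorem \ref{th:sharp}}

The assumptions follow from Lemma \ref{lem:check} below, with $L=\sqrt{1+y^2}$. A path of the scheme follows the flow of $\sigma_0$ and receives the increment $\Delta W_k$ in its first coordinate at the midpoint $\tau_k$ of step $k$. For this path and for the diffusion, let $Y$ be the first coordinate and let $Z$ be the inverse hyperbolic tangent of the second. In both cases,
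\begin{equation}\label{eq:Z}
Z_t=Z_0+S_t-\int_0^t(1-\tanh Z_r)\,dr,\qquad S_t=\int_0^t\big(Y_r^4-\tfrac34\big)\,dr .
\end{equation}

\paragraph{Step 1. The diffusion.}
Here $Y$ is an Ornstein--Uhlenbeck process with invariant law $\mathcal N(0,1/2)$, whose fourth moment is $3/4$. So $S_t/t\to0$, and we can fix $K$ with $\PP(\sup_t(S_t-t/2)<K)\geqslant1/2$ when $Y_0=0$. On this event, if $Z_0\leqslant-K$, then \eqref{eq:Z} gives $Z_t<-t/2$ for all $t$.

At the successive returns of $Y$ to $0$ after a visit to $1$, the process $S$ is a centered nondegenerate random walk, so its lower limit is $-\infty$. Since $Z\leqslant Z_0+S$, the set $\{Y=0,\ Z\leqslant-K\}$ is visited at arbitrarily large times. By L\'evy's zero-one law, $Z_t\to-\infty$ a.s. Hence $\mu_t(X)\to\nu_-$.

\paragraph{Step 2. The scheme.}
Let $y_k$ be the value of $Y$ just before $\tau_k$. Then $y_1=0$ and
\[
y_{k+1}=e^{-(\gamma_k+\gamma_{k+1})/2}(y_k+\Delta W_k).
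\]
Put $v_k=\E y_k^2$ and
\[
\bar v_k=\frac{\gamma_k}{e^{2\gamma_k}-1}=\frac12-\frac{\gamma_k}2+\frac{\gamma_k^2}6+O(\gamma_k^4).
\]
The recursion gives $|v_{k+1}-\bar v_{k+1}|\leqslant(1-c\gamma_k)|v_k-\bar v_k|+C(\gamma_k-\gamma_{k+1})$. Summing, we get $\sum_k\gamma_k|v_k-\bar v_k|<+\infty$. Moreover,
\[
\int_{\tau_k}^{\tau_{k+1}}Y_r^4\,dr=\frac14\big((y_k+\Delta W_k)^4-y_{k+1}^4\big).
\]
It follows that
\[
\E S_{\tau_{n+1}}=\frac14\sum_{k\leqslant n}\big(6\gamma_kv_k+3\gamma_k^2-3\gamma_k\big)+O(1)\sim\frac14\sum_{k\leqslant n}\gamma_k^3\sim cn^{1-3\theta}.
\]

Up to a constant, $S_{\tau_n}$ is a combination of the $y_k^4$ with coefficients $O(\gamma_k)$. The $y_k$ are centered Gaussian variables with covariances $O(e^{-|\Gamma_k-\Gamma_l|})$. So $\mathrm{Var}(S_{\tau_n})\leqslant C\Gamma_n$. By Gaussian hypercontractivity and the Borel--Cantelli lemma, for every $\varepsilon>0$,
\[
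S_{\tau_n}-\E S_{\tau_n}=O(n^{(1-\theta)/2+\varepsilon})\quad\text{a.s.}
\]
As $\theta<1/5$, we have $1-3\theta>(1-\theta)/2$. Since $S$ decreases at rate at most $3/4$, it a.s. eventually exceeds a positive power of $t$. In particular, $I=\int_0^\infty e^{-2S_t}dt<+\infty$.

We have $1-\tanh Z\leqslant2e^{-2Z}$. On the event $\{2e^{2-2Z_0}I<1\}$, the integral of $1-\tanh Z$ in \eqref{eq:Z} therefore never reaches $1$, and $Z_t\to+\infty$. The variable $I$ does not depend on $Z_0$, so the probability of this event tends to $1$ as $z\uparrow1$. Finally, the same variance and hypercontractivity estimates, applied to each monomial, show that the first marginal of $\nu_n^\gamma$ tends a.s. to $\mathcal N(0,1/2)$.\qed

\subsection{Examples}

\begin{lemma}\label{lem:check}
\begin{enumerate}[label=\textbf{\Alph*.}]
\item $\mathcal{FG}$ holds if the $\sigma_i$ are polynomial. It also holds for real analytic fields on a compact real analytic manifold, after embedding in $\R^d$.
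\item Let $L\geqslant0$ be $\mathcal C^2$ near $E$. Suppose that on $E$, for some $a,\alpha,\beta>0$,
\[
e^{L(x)}\geqslant c|x|^a,\qquad\sigma_0L\leqslant\beta-\alpha L,\qquad|\sigma_iL|+|\sigma_i\sigma_jL|\leqslant C\quad(i,j\geqslant1).
\]
Then the nonexplosion assumptions hold, and so does $\mathcal{MC}_V$ with $V=e^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove point \textbf{A}. The modules generated by the $\sigma_{[\alpha]}$, $|\alpha|\leqslant\ell$, increase with $\ell$. Over the polynomial ring, they are eventually constant by Hilbert's basis theorem. In the analytic case, they define an increasing sequence of coherent subsheaves of the tangent sheaf of a local complexification. Such a sequence is locally eventually constant \cite{GR}. Compactness and a partition of unity give smooth global coefficients. We extend these and the fields to $\R^d$ with compact support.

For point \textbf{B}, nonexplosion follows from the upper bounds on $\sigma_0L$, $|\sigma_iL|$ and $AL$. In \eqref{eq:nv}, the first flow leads to a point $y$ with $L(y)\leqslant e^{-\alpha\gamma/2}L(x)+\beta\gamma/2$. The next $N$ flows add at most $\sum_i\sigma_iL(y)w^i+C|w|^2$ to $L$, and the last one adds at most $\beta\gamma/2$. For small $\gamma$, this gives
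\[
Q_\gamma e^{pL}\leqslant\exp\big(pe^{-\alpha\gamma/2}L+C_p\gamma\big).
\]
The right hand side is at most $e^{pL}$ when $L$ exceeds a constant depending on $p$, and at most $e^{pL}+C'_p\gamma$ otherwise.
\end{proof}

\paragraph{Population models.} Consider the competitive Lotka--Volterra system
\[
dX^i=X^i\Big(r_i-\sum_ja_{ij}X^j\Big)dt+s_iX^i\circ dW^i,\qquad a_{ij}\geqslant0,\quad a_{ii}>0,
\]
on $E=\R_+^d$. Lemma \ref{lem:check} applies with $L=\log(1+\sum_ix_i)$. So the algorithm reproduces almost sure coexistence or extinction and approximates the extinction probabilities, for any number of species. This includes the critical parameters, for which the criteria of \cite{HN} do not decide the behavior of the diffusion.

\paragraph{The Lorenz system.} With the usual positive parameters $(\sigma,r,b)$, the lemma applies with $L=(1+x^2+y^2+(z-\sigma-r)^2)^{1/2}$ and any additive noise. This covers noise acting on the third coordinate alone, for which uniqueness of the invariant distribution can fail \cite{CZH}.

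\paragraph{Strong Feller diffusions.} In the setting of Theorem \ref{th:main}, suppose that $X$ is strong Feller and that $(\mu_t(X))_{t\geqslant1}$ is a.s. tight, with invariant limit points. Then $\nu_n^\gamma$ converges a.s. to an \emph{ergodic} distribution, however many there are.

Indeed, let $B$ be the event that $\mu_t$ converges to an ergodic distribution. The function $u(y)=\PP_y(X\in B)$ satisfies $u=P_tu$, so it is continuous. By Birkhoff's theorem, $\nu(u)=1$ for every $\nu\in\mathcal V$. Hence $\mu_t(u)\to1$. Since $u(X_t)\to\mathbf 1_B(X)$ a.s., we get $u(x)=1$, and Theorem \ref{th:main} applies.

\subsection{Approximate computation of the flows}

The flows in \eqref{eq:nv} are not always explicit. For almost every starting point, a sufficiently accurate approximation is enough. The proof adds a $\mathcal C^1$ estimate to the classical shadowing argument for exponentially small errors \cite[Section 8]{Benaim}.

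Let $E=\R^d$ and let $\Phi_n$ be the random map \eqref{eq:nv} used at step $n$. Let $\widetilde\Phi_n$ be random $\mathcal C^1$ maps for which preimages of Lebesgue null sets are null. Assume that, for some $\rho>0$, a.s. for large $n$,
\begin{equation}\label{eq:accuracy}
\|\widetilde\Phi_n-\Phi_n\|_{\mathcal C^1(B(0,n^\rho))}\leqslant e^{-n}.
\end{equation}
For polynomial fields and small $\rho$, Cauchy's estimates give \eqref{eq:accuracy} when each flow is replaced by its Taylor polynomial of degree $n$ in time. The number of arithmetic operations is then polynomial in $n$. Let $\widetilde X$ be the scheme built from the $\widetilde\Phi_n$.

\begin{proposition}
Under the assumptions of Theorem \ref{th:main}, let $B\in\mathcal T$ satisfy $\PP_x(X\in B)=1$ for Lebesgue almost every $x$. Then, for almost every starting point, $\widetilde X\in B$ a.s. on the event that $|\widetilde X_{\Gamma_n}|=O(n^\varepsilon)$ for every $\varepsilon>0$.
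\end{proposition}

\begin{proof}
By point \textbf{B} of Theorem \ref{th:main} and Fubini's theorem, the following holds a.s. For every $m$, the set $\mathcal N_m$ of points from which the scheme built from $\Phi_{m+1},\Phi_{m+2},\dots$ does not belong to $B$ is null. We fix such a realization, for which \eqref{eq:accuracy} and $|\Delta W_n|\leqslant n^{-\theta/3}$ hold eventually.

After decreasing $\rho$, we have $\|\Phi_n-\mathrm{id}\|_{\mathcal C^2(B(0,n^\rho))}\to0$. Multiply $\Phi_n-\mathrm{id}$ and $\widetilde\Phi_n-\mathrm{id}$ by a cutoff supported in $B(0,n^\rho)$ and equal to $1$ on $B(0,n^\rho/2)$. For large $n$, the modified maps are diffeomorphisms. Let $\Phi_{m,n}$ and $\widetilde\Phi_{m,n}$ be their compositions from index $m+1$ to index $n$. Uniformly in large $m$, the first two derivatives of $\Phi_{m,n}^{\pm1}$ and the first derivative of $\widetilde\Phi_{m,n}$ are bounded by $e^{o(n)}$. Hence $\Psi_n=\Phi_{m,n}^{-1}\circ\widetilde\Phi_{m,n}$ satisfies
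\[
\|\Psi_{n+1}-\Psi_n\|_{\mathcal C^1}\leqslant e^{-n+o(n)}.
\]
For large $m$, $\Psi_n$ therefore converges to a diffeomorphism $\Psi$ with $\|\Psi-\mathrm{id}\|_{\mathcal C^1}\leqslant1/2$, and
\[
\|\widetilde\Phi_{m,n}-\Phi_{m,n}\circ\Psi\|_\infty\leqslant e^{-n/2}.
\]

If $|\widetilde X_{\Gamma_n}|\leqslant n^\rho/4$ for all $n\geqslant m$, the cutoffs play no role. Then $\widetilde X$ is asymptotic to the exact scheme restarted at index $m$ from $\Psi(\widetilde X_{\Gamma_m})$. This point lies outside $\mathcal N_m$ for almost every starting point. We conclude by taking the union over $m$ and applying Fubini's theorem again.
\end{proof}

\end{document}
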